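# Discrete uniformization for all Euclidean and hyperbolic schemes of the unified surface Ricci flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhang, Guo, Zeng, Luo, Yau and Gu showed that circle packings, vertex scalings, virtual radius packings and their mixtures obey one local variational principle. We prove a global theorem for all of their Euclidean and hyperbolic schemes. In each discrete conformal class, a weighted Delaunay metric is determined by its cone angles. Each virtual vertex carries a conformally invariant angle. When these invariants are at most $2\pi$, we realize an explicit convex polyhedral set of cone angles. When they are at most $\pi$, this set is exactly the set of attainable angles. We also prove exponential convergence of the Ricci flow with surgery.

## 1. Introduction

### Setting

Let $S$ be a closed connected oriented surface, with a triangulation $T$ having vertex set $V$ and face set $F$. Loops, multiple edges and self-folded triangles are allowed. Fix $\varepsilon:V\to\{-1,0,1\}$ and edge weights $\eta$. Vertices with $\varepsilon_i=-1$ are *virtual*.

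Put $\delta=0$ for Euclidean and $\delta=1$ for hyperbolic background. In terms of the conformal factor $u$ of [ZGZ], set
$$x_i=e^{-u_i}\ \ (\delta=0),\qquad x_i=\tfrac12(e^{-u_i}+\varepsilon_ie^{u_i})\ \ (\delta=1),\qquad y_i=-\frac{dx_i}{du_i}=\sqrt{x_i^2-\delta\varepsilon_i}.$$
Here $x$ ranges over $X=\{x: x_i>0,\ x_i^2>\delta\varepsilon_i\}$. The edge lengths of [ZGZ] are
$$l_{ij}^2=\frac{\varepsilon_i}{x_i^2}+\frac{\varepsilon_j}{x_j^2}+\frac{2\eta_{ij}}{x_ix_j}\quad(\delta=0),\qquad \cosh l_{ij}=\frac{\eta_{ij}+x_ix_j}{y_iy_j}\quad(\delta=1).\tag{1}$$
We call $(T,\eta,x)$ a *packing* if all its triangles are nondegenerate. Its cone angles are $\theta_i=2\pi-K_i$.

In a triangle $123$ with angles $\vartheta_1,\vartheta_2,\vartheta_3$, attach the number $\partial\vartheta_1/\partial u_2$ to the side $12$. Let $w_e$ be the sum of these numbers over the two sides of the edge $e$. The packing is *Delaunay* if all $w_e\ge0$. This is the usual weighted Delaunay condition.

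An edge is *frozen* if $\varepsilon_i=\varepsilon_j=1$ and $\eta_{ij}\le1$, so that its two circles meet. Other edges are *free*. A triangle is *live* if it has a free side. Its Gram matrix $G$ has entries $G_{ii}=\varepsilon_i$ and $G_{ij}=-\eta_{ij}$.

We call $(T,\eta)$ *admissible* if $\eta\ge0$ and, on each live triangle, $\eta>0$ and $G$ has signature $(2,1)$. Every packing in every Euclidean or hyperbolic scheme of [ZGZ] is admissible (see §2).

Suppose a free edge $ij$ separates distinct triangles $ijk$ and $ijl$. Realize their Gram matrices by $p_i,p_j,p_k,p_l\in\mathbb R^{2,1}$, with $p_k,p_l$ on opposite sides of $\operatorname{span}(p_i,p_j)$. The edge is *flippable* if
$$a_kp_k+a_lp_l=a_ip_i+a_jp_j\quad\text{with all four coefficients positive.}\tag{2}$$
The *flip* replaces $ij$ by $kl$, with weight $\eta_{kl}=-\langle p_k,p_l\rangle$. For $\varepsilon\equiv0$ this is the Ptolemy flip. The *conformal class* $\mathcal C$ consists of all weighted triangulations obtained from $(T,\eta)$ by flips.

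The class has two kinds of numerical invariants (see §3).

* For a virtual vertex $i$, let $\alpha_i$ be the sum, over the corners at $i$, of
$$\arccos\frac{\eta_{ij}\eta_{ik}-\eta_{jk}}{\sqrt{(\eta_{ij}^2+\varepsilon_j)(\eta_{ik}^2+\varepsilon_k)}}.$$
For other vertices put $\alpha_i=0$.

* A *region* $R$ is a maximal set of triangles connected across free edges. Its *borders* are the frozen sides of its triangles, counted with multiplicity. For $I\subset V$ put
$$M(I)=\sum_{R\text{ with a vertex in }I}\Big(\pi|R|-\sum_{\substack{\text{borders }s\text{ of }R\\ \text{with no end in }I}}\arccos\eta_s\Big).$$

A vector $\Theta\in(0,\infty)^V$ satisfies **condition (T)** if
$$\sum_{i\in I}\Theta_i<M(I)\ \text{ for }\emptyset\ne I\subsetneq V,\qquad\text{and}\qquad \sum_{i\in V}\Theta_i\ \begin{cases}=\pi|F|&(\delta=0),\\<\pi|F|&(\delta=1).\end{cases}$$
If there are no frozen edges, this is just the Gauss–Bonnet condition. If all edges are frozen, these are Thurston's inequalities.

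### Results

**Theorem A.** Let $\mathcal C$ be the class of any admissible $(T,\eta)$, and let $\delta\in\{0,1\}$.

1. Only finitely many triangulations in $\mathcal C$ carry Delaunay packings. The vectors $x$ that occur form a nonempty convex set, and $x$ determines the metric.
2. The cone angles $\theta(x)$ determine $x$, up to scaling if $\delta=0$.
3. Every $\theta=\theta(x)$ satisfies (T), $\theta\ne\alpha$, and $\theta_i\ge\min(\alpha_i,\pi)$ for all $i$.
4. Suppose all $\alpha_i\le2\pi$. Then every $\Theta\neq\alpha$ satisfying (T) and $\Theta_i\ge\alpha_i$ for all $i$ is realized by a Delaunay packing in $\mathcal C$.

In particular, **if all $\alpha_i\le\pi$, the conditions in (4) are necessary and sufficient.** This covers every class without virtual vertices.

Let $P$ be the convex set of all $\Theta$ satisfying (T) and $\Theta_i>\alpha_i$ for all $i$. Let $\Omega$ be the set of those $x$ in Theorem A(1) with $\theta_i(x)>\alpha_i$ for all $i$.

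**Theorem B.** Suppose all $\alpha_i\le2\pi$. Then $\Omega$ is nonempty and open, and $\theta:\Omega\to P$ is a $C^1$ diffeomorphism (modulo scaling if $\delta=0$). Let $\Theta\in P$.

1. Newton's flow $D\theta\cdot\dot u=\Theta-\theta$ converges exponentially to the packing with angles $\Theta$ from every point of $\Omega$. If $\delta=0$, we normalize by $\sum\dot u_i=0$.
2. The Ricci flow with surgery, $\dot u=\theta-\Theta=\bar K-K$, exists for all time and converges exponentially to that packing from every Delaunay packing in $\mathcal C$ satisfying
$$\max_j\big(\Theta_j-\theta_j(0)\big)<\Theta_i-\alpha_i\quad\text{for all virtual }i.$$
If there are no virtual vertices, it converges from every $x\in X$.

### Previous results and what is new

The variational principle is due to Glickenstein [G], Zhang et al. [ZGZ] and Glickenstein–Thomas [GT]. The strongest global results I know are the following.

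* **All edges frozen.** Thurston [Th] and Chow–Luo [CL] proved existence, uniqueness and convergence of the flow.
* **No frozen edges and no virtual vertices.** Existence and uniqueness were proved in [GLSW, GGLSW] for $\varepsilon\equiv0$, and by Bobenko–Lutz [BL1, BL2] for $\varepsilon\in\{0,1\}$; see also Zhu [Z]. Flows with surgery are treated in [GLSW, GGLSW, XZ].
* **Fixed triangulation and $\varepsilon\in\{0,1\}$.** Under structure conditions on $\eta$, Xu [X1] proved rigidity without any Delaunay assumption. He also proved convergence of an extended flow when a solution is assumed to exist [X2].
* **Virtual vertices.** Fillastre [F] and Fillastre–Izmestiev [FI] solved the case $\Theta\equiv2\pi$, $\alpha_i<2\pi$, without frozen edges, in the language of convex polyhedra. For the torus with $\delta=0$, $\varepsilon\equiv-1$ and $\alpha_i<2\pi$, [FI] also proves uniqueness for general $\Theta$.

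Fillastre–Izmestiev [FI, §1.2.3] and Bobenko–Lutz [BL1, §1] ask which curvatures are attainable when virtual vertices are present. Theorem A answers this completely when all $\alpha_i\le\pi$, and gives an existence theorem when all $\alpha_i\le2\pi$. Its uniqueness statement has no restriction on $\varepsilon$, $\alpha$ or the genus. It also allows intersecting and disjoint circles on the same surface, so even without virtual vertices it is a common extension of the theorems of Thurston and Bobenko–Lutz.

I do not treat spherical background. I also leave existence undecided when some $\alpha_i>2\pi$ or some $\pi<\Theta_i<\alpha_i$.

The Delaunay condition is essential for uniqueness. Take $\delta=0$, $\varepsilon\equiv-1$ and $\eta\equiv2$ on a simplicial triangulation. The radii $e^{u}=(1,1,\dots,1)$ and $(3,1,\dots,1)$ both give $l^2\equiv2$.

Several tools below have precedents. The flip algorithm and the use of concave functions follow Weeks [W], [FI] and Lutz [L]. Finiteness results like Theorem A(1) are due to Akiyoshi [A] and Lutz [L]. An inequality analogous to $\theta_i>\alpha_i$ is used by Bobenko–Izmestiev [BI] in their proof of Alexandrov's theorem.

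## 2. One triangle

The formulas of this section are essentially known [G, GT, ZGZ, X1]. For a triangle $123$ put
$$\Delta=-\det G,\qquad h=\operatorname{adj}(G)\,x,\qquad Q=x\cdot h+\delta\Delta,\qquad d_{ij}=\eta_{ij}^2-\varepsilon_i\varepsilon_j,$$
$$m_{ij}=\varepsilon_ix_j^2+\varepsilon_jx_i^2+2\eta_{ij}x_ix_j+\delta d_{ij},$$
$$B=\varepsilon_1x_2x_3+\eta_{12}x_1x_3+\eta_{13}x_1x_2+\delta\eta_{12}\eta_{13}-\eta_{23}y_1^2 .$$
Explicitly,
$$h_3=-d_{12}x_3+(\varepsilon_2\eta_{13}+\eta_{12}\eta_{23})x_1+(\varepsilon_1\eta_{23}+\eta_{12}\eta_{13})x_2.\tag{3}$$
The matrix $\begin{pmatrix}\delta&-x^{T}\\-x&G\end{pmatrix}$ has determinant $-Q$. The Desnanot–Jacobi identity for it gives
$$m_{12}\Delta=d_{12}Q+h_3^2,\qquad m_{12}m_{13}=B^2+y_1^2Q.\tag{4}$$
By (1), $\sqrt{m_{ij}}$ equals $y_iy_jl_{ij}$ or $y_iy_j\sinh l_{ij}$. By the cosine law and (4), a nondegenerate triangle has $Q>0$ and
$$\cos\vartheta_1=\frac{B}{\sqrt{m_{12}m_{13}}},\qquad \sin\vartheta_1=\frac{y_1\sqrt Q}{\sqrt{m_{12}m_{13}}}.\tag{5}$$

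**Admissibility.** In the schemes of [ZGZ], either all edges are frozen with $\eta\geq 0$, or $\eta>0$. In the latter case a free side $12$ has $d_{12}>0$; if both ends are virtual, this follows from $m_{12}>0$. Then (4) gives $\Delta>0$, so $G$ has signature $(2,1)$. Conversely, free edges of admissible data have $d>0$.

**Derivatives.** Put $b_2=\partial_{x_3}B=\frac12\partial_{x_2}m_{12}$ and $b_3=\partial_{x_2}B=\frac12\partial_{x_3}m_{13}$. Differentiating the second identity in (4) gives
$$Bb_3+y_1^2h_2=b_2m_{13},\qquad Bb_2+y_1^2h_3=b_3m_{12}.$$
Together with (4), these imply $Qb_3-Bh_2=m_{13}h_3$. Differentiating $\cot\vartheta_1=B/(y_1\sqrt Q)$ now gives
$$\frac{\partial\vartheta_1}{\partial u_2}=\frac{y_1y_2\,h_3}{m_{12}\sqrt Q}=\frac{\partial\vartheta_2}{\partial u_1}.\tag{6}$$
Let $c_e=1$ if $\delta=0$ and $c_e=\cosh l_e$ if $\delta=1$. When $l_{23}$ is fixed, the angle sum or the dual cosine law gives $d\vartheta_1+c_{12}d\vartheta_2+c_{13}d\vartheta_3=0$. Hence, summing over oriented edges leaving $i$,
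$$d\theta_i=\sum_{e:\,i\to j}w_e\,(du_j-c_e\,du_i).\tag{7}$$

**Frozen edges.** A vertex with $\varepsilon_i=1$ has a circle of radius $r_i$, where $r_i=1/x_i$ if $\delta=0$ and $\cosh r_i=x_i/y_i$ if $\delta=1$. A frozen edge satisfies $\max(r_i,r_j)<l_{ij}\le r_i+r_j$. So a triangle with three frozen sides is always nondegenerate.

**Lemma 1.** In an admissible packing, every frozen edge has $w_e\ge0$. If $w_e=0$, the other two sides of an adjacent triangle have positive weight.

*Proof.* For a frozen side $12$, all three terms in (3) are nonnegative. They all vanish only if $\eta_{12}=1$ and $\eta_{13}=\eta_{23}=0$. By admissibility the sides $13$ and $23$ are then frozen. They have $\eta<1$, so their weights are positive. ∎

## 3. The invariant surface

Write $q(z)=\langle z,z\rangle$.

**Lemma 2.** A flip preserves admissibility, and the new edge is free.

*Proof.* Let $z$ be the vector in (2). Its second expression shows that $\langle z,p_k\rangle<0$ and $\langle z,p_l\rangle<0$. Thus $q(z)<0$, $a_l\eta_{kl}>a_k\varepsilon_k$ and $a_k\eta_{kl}>a_l\varepsilon_l$.

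If $k,l$ are not both virtual, this gives $\eta_{kl}>0$, and $\eta_{kl}>1$ when $\varepsilon_k=\varepsilon_l=1$. If both are virtual, then $p_k,p_l$ lie in the time cone of $z$, so $\eta_{kl}>1$. By (2), both new triples are bases of $\mathbb R^{2,1}$. ∎

So flips take place inside regions and preserve $M$.

For each live triangle $\tau$, let $C_\tau\subset\mathbb R^{2,1}$ be the cone spanned by a basis $p_1,p_2,p_3$ with Gram matrix $G$. Glue these cones linearly along free edges to obtain a space $C$. A flip only resubdivides a convex quadrilateral cone. We therefore regard all members of $\mathcal C$ as subdivisions of the same $(C,q)$.

Define
$$\Sigma_\tau=\{z\in C_\tau:\ q(z)=-1,\ \langle z,p_m\rangle\le0\text{ for }m=1,2,3\}.$$
The linear conditions define a polyhedral cone contained in $\{q\le0\}$. This cone has interior points, because a free side contains a positive combination of its ends at which all three inequalities are strict. So $\Sigma_\tau$ is a convex hyperbolic polygon of finite area. We call its sheet of the hyperboloid the future sheet.

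The polygon misses the frozen sides of $C_\tau$, on which $q\ge0$. Its sides therefore lie on free edges or on lines $p_m^\perp$ with $\varepsilon_m=1$.

At an ideal vertex $z=\sum a_mp_m$, each product $a_m\langle z,p_m\rangle$ vanishes. So the principal minor of $G$ on the support of $z$ is zero. Up to scale, either $z=p_m$ with $\varepsilon_m=0$, or $z=p_i+p_j$ for a frozen side with $\eta_{ij}=1$.

The union $\Sigma=\bigcup\Sigma_\tau$ is a hyperbolic surface with piecewise geodesic boundary. It has one component for each region of live triangles. A virtual vertex $i$ is an interior cone point of angle $\alpha_i$.

In a flipped quadrilateral all six weights are positive. Hence, for either diagonal, the part of $\Sigma$ in the quadrilateral cone is cut out by the same four inequalities $\langle z,p_m\rangle\le0$. So $\Sigma$ and $\alpha$ are invariants of $\mathcal C$.

Let $\hat\Sigma$ be the double of $\Sigma$ along its boundary. Horocycles close up around its ends. For an end of the first kind this holds because $\langle z,p_m\rangle$ is continuous across free edges, and for the second kind it holds by symmetry. So $\hat\Sigma$ is complete and its ends are cusps.

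A free edge of any $T\in\mathcal C$ meets $\Sigma$ in a simple geodesic arc. At an end with $\varepsilon=-1$, $0$ or $1$, this arc respectively reaches a cone point, runs into a cusp, or meets $\partial\Sigma$ orthogonally.

Choose disjoint symmetric cusp neighbourhoods so small that a doubled edge can enter one only by running straight into the cusp. This is possible because, in a cusp $\{\operatorname{Im}\zeta>H\}/(\zeta\sim\zeta+1)$, a nonvertical geodesic reaching height $H+1$ crosses itself. Removing these neighbourhoods from $\Sigma$ leaves a compact set $\Sigma_0$. Each free edge $e$ meets $\Sigma_0$ in one segment, of length $L_e$.

**Lemma 3.** Among all triangulations in $\mathcal C$, only finitely many free edges have $L_e$ below a given bound. The same holds for $\eta_e$.

*Proof.* Fix $T_0\in\mathcal C$. By compactness, a geodesic segment of bounded length in $\Sigma_0$ crosses the edges of $T_0$ a bounded number of times. This includes passages near a cone point, where a geodesic sweeps an angle less than $\pi$. Inside the cusp neighbourhoods there are no crossings.

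The crossing sequence and the two terminal objects (vertex, ideal vertex or boundary side) determine the arc, as one sees by developing it into $\mathbb H^2$. The arc determines the edge in $C$ by straight continuation. This proves the first claim.

For the second, $\eta_e$ equals $\cosh L_e$, $\sinh L_e$ or $c\,e^{L_e}$, where the formula and the constant $c>0$ depend only on the endpoints. ∎

## 4. Delaunay packings and concave functions

For $T\in\mathcal C$, let $\rho_{T,x}:C\to\mathbb R$ be linear on each $C_\tau$, with $\rho_{T,x}(p_i)=x_i$. If $x>0$, homogeneity and compactness give
$$\rho_{T,x}\ge c\sqrt{|q|}\quad\text{for some }c>0.\tag{8}$$
On $C_\tau$ we have $\rho_{T,x}=-\langle o_\tau,\cdot\rangle$, where $o_\tau=\Delta^{-1}\sum h_mp_m$. Therefore $Q=\Delta(\delta-q(o_\tau))$.

Let $n$ be the inward unit normal of a free side $12$, and put $t=\langle o_\tau,n\rangle=h_3/\sqrt{\Delta d_{12}}$. For a nondegenerate triangle, (4) gives
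$$\frac{h_3}{\sqrt Q}=\frac{\sqrt{d_{12}}\;t}{\sqrt{m_{12}/d_{12}-t^2}}.\tag{9}$$
Let $\kappa_e(x)=t+t'$ be the sum over the two sides of a free edge $e$. It is linear in $x$. The right side of (9) is odd and increasing in $t$, so **$w_e$ and $\kappa_e$ have the same sign.**

The normal derivative of $\rho_{T,x}$ drops by $\kappa_e$ across $e$. Put
$$\mathcal D_T=\{x\in(0,\infty)^V:\kappa_e(x)\ge0\text{ for all free }e\},\qquad\mathcal D=\bigcup_{T\in\mathcal C}\mathcal D_T.$$
For $x\in\mathcal D_T$, the function $\rho_{T,x}$ is locally concave away from the vertex rays. We call such functions *concave*.

**Lemma 4.** If $x\in\mathcal D_T$, then every $o_\tau$ is future timelike. Only finitely many $\mathcal D_T$ are nonempty.

*Proof.* Extend $\rho=\rho_{T,x}$ to $\hat\Sigma$ by reflection. Its outward normal derivative on a boundary side $p_m^\perp$ is $x_m>0$, so the normal derivative also drops across $\partial\Sigma$. Hence $\rho''\le\rho$, as distributions, along geodesics that avoid the polygon vertices.

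Suppose $o_\tau$ is not future timelike. Then $\langle o_\tau,\xi\rangle\ge0$ for some future null vector $\xi$. All but countably many of the geodesics through the interior of $\Sigma_\tau$ directed towards $\xi$ avoid the polygon vertices. These continue forever in $\hat\Sigma$.

Along one of them, initially $\rho(s)=ae^s+be^{-s}$ with $a\le0$. The inequality $\rho''\le\rho$ gives $\rho(s)\le ae^s+be^{-s}$ for all $s\geq 0$. This contradicts (8).

It follows that $|\nabla\rho|^2=\rho^2+q(o_\tau)<\rho^2$. So the ratio of two values of $\rho$ on $\Sigma_0$, in the same component of $\Sigma$, is at most a constant $\Lambda$ independent of $T$ and $x$.

Along a free edge, $\rho''=\rho$. So the value at the midpoint of its segment in $\Sigma_0$ is the mean of the end values divided by $\cosh(L_e/2)$. Thus $\cosh(L_e/2)\le\Lambda$, and Lemma 3 applies. ∎

Let $x\in\mathcal D_T\cap X$. Since $o_\tau$ is timelike, $\{\rho=1\}$ is a Euclidean plane for $q$, and $q-\rho^2$ has signature $(2,1)$. Intersect $C_\tau$ with $\{\rho=1\}$ if $\delta=0$, or with $\{q-\rho^2=-1\}$ if $\delta=1$, and use the metric $q-\delta\rho^2$. The result is a nondegenerate triangle with vertices $p_m/y_m$ and side lengths (1). Consequently:

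> For $x\in X$, the triple $(T,\eta,x)$ is a Delaunay packing if and only if $x\in\mathcal D_T$. Its metric depends only on $x$ and the function $\rho_{T,x}$.

Jensen's inequality on each cone shows that, for every $T\in\mathcal C$,
$$f\ge\rho_{T,x}\quad\text{if $f$ is continuous, homogeneous of degree one and concave, with }f(p_i)=x_i.\tag{10}$$
So $\rho_x:=\rho_{T,x}$ is the same for all $T$ with $x\in\mathcal D_T$. Thus the metric and $\theta(x)$ are well defined on $\mathcal D\cap X$. By Lemma 4, $\mathcal D$ is closed in $(0,\infty)^V$ and $\theta$ is continuous.

**Lemma 5.** The map $\theta$ is $C^1$ on the interior of $\mathcal D\cap X$.

*Proof.* Locally, $\theta$ is a continuous selection from finitely many smooth maps. It suffices to show that (7) is the same for all $T$ with $x\in\mathcal D_T$.

The free edges with $w_e>0$ are the creases of $\rho_x$, so they belong to every such $T$. By (9), their weights are determined by the one-sided derivatives of $\rho_x$. On a frozen side of a live triangle, $h_3\ge0$ and $h_3^2/Q=m_{12}/(\delta-q(o_\tau))-d_{12}$. This too is determined by $\rho_x$ near that side. ∎

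At a virtual vertex $i$, parametrize the unit directions of $\Sigma$ by the angle $\varphi\in\mathbb R$, with period $\alpha_i$. Let $g_i(\varphi)$ be minus the derivative of $\rho_{T,x}$ in direction $\varphi$. Then $g_i''+g_i$ is the measure with an atom $\kappa_e$ at each edge direction.

We will use the following elementary identity. If $g''+g=\mu$, then
$$g(\varphi+a)+g(\varphi-a)-2\cos a\;g(\varphi)=\int_{|s-\varphi|<a}\sin(a-|s-\varphi|)\,d\mu(s).\tag{11}$$
For $x\in\mathcal D$, call a virtual vertex $i$ *flat* if, for the function $\rho_x$, the measure $g_i''+g_i$ vanishes on an open interval of length $\pi$.

**Lemma 6.** Let $x>0$, and let $e$ be an unflippable free edge with $\kappa_e(x)\le0$. Then, at some virtual vertex, an open interval of directions of length $\pi$ contains a direction of $e$ and no direction of any other edge.

*Proof.* Suppose $e=ij$ separates distinct triangles. Let $\nu_k,\nu_l>0$ be the lengths of the components of $p_k,p_l$ normal to $e$. Then $p_k/\nu_k+p_l/\nu_l=a_ip_i+a_jp_j$, where
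$$a_j=\sum_{m=k,l}\frac{\varepsilon_i\eta_{jm}+\eta_{ij}\eta_{im}}{d_{ij}\,\nu_m}.$$
Since $e$ is unflippable, we may assume $a_j\le0$. This forces $\varepsilon_i=-1$. Projecting to $p_i^\perp$ shows that the two corners at $i$ have total angle at least $\pi$ in $\Sigma$. Each is less than $\pi$, so the required interval exists.

Otherwise $e$ is the folded edge $12=13$ of a self-folded triangle. Then (3) reads $h_3=(\varepsilon_2+\eta_{23})(\varepsilon_1x_2+\eta_{12}x_1)$, and the first factor is positive. So $\kappa_e\le0$ forces vertex $1$ to be virtual. Its only edge is $e$, and $\alpha_1<\pi$, so any interval of length $\pi$ works. ∎

By Lemma 3, we can fix $k_0>0$ smaller than $\eta_e$ for every free edge occurring in $\mathcal C$.

**Lemma 7.**

1. $\mathcal D$ is a convex cone.
2. Let $x>0$. Suppose that, whenever $i$ is virtual and $j$ is a vertex of its region, $x_j=x_i$ if $j$ is virtual and $x_j\le k_0x_i$ otherwise. Then $x\in\mathcal D$ and all $g_i>0$.
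3. A point of $\mathcal D$ with no flat vertex is an interior point.

*Proof.* Given $x>0$, start from any triangulation and repeatedly flip an edge with $\kappa_e(x)<0$. In the notation of Lemma 6,
$$x_k/\nu_k+x_l/\nu_l-a_ix_i-a_jx_j=-\kappa_e(x).$$
So each flip increases $\rho_{T,x}$, strictly inside the quadrilateral, and no triangulation repeats.

The bound (8) persists with the initial constant $c$. Evaluating it at $p_k+p_l$ bounds $\eta_{kl}$ for every edge created. By Lemma 3 the process stops.

It ends with $x\in\mathcal D_T$ unless it meets an unflippable edge with $\kappa_e<0$. In that case, Lemma 6 and (11) with $a=\pi/2$ give a virtual $i$ and a direction $\varphi$ with
$$g_i(\varphi)+g_i(\varphi+\pi)<0.\tag{12}$$

(1) Let $x=x'+x''$ with $x',x''\in\mathcal D$, and put $f=\rho_{x'}+\rho_{x''}$. By (10), $f\ge\rho_{T,x}$, with equality at $p_i$. So $g_i\ge g_i^f$, where $g_i^f$ is minus the directional derivative of $f$. By (11), $g_i^f(\varphi)+g_i^f(\varphi+\pi)\ge0$. This excludes (12).

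(2) In any triangulation, the value of $g_i$ in the direction of an edge $ij$ is $(\eta_{ij}x_i-x_j)/\sqrt{d_{ij}}>0$. By linearity in each corner, $g_i>0$ everywhere. This excludes (12).

(3) Let $\mathcal T_x$ be the finite set of $T$ with $x\in\mathcal D_T$. Take $x'$ so close to $x$ that $\kappa_e(x)>0$ implies $\kappa_e(x')>0$ throughout $\mathcal T_x$. Run the algorithm for $x'$, starting in $\mathcal T_x$. An edge with $\kappa_e(x')<0$ has $\kappa_e(x)=0$. It is flippable by Lemma 6, since $x$ has no flat vertex. The flip leaves $\rho_{T,x}$ unchanged, so we stay in $\mathcal T_x$. Hence $x'\in\mathcal D$. ∎

This proves Theorem A(1). It also shows that $\mathcal D=(0,\infty)^V$ when there are no virtual vertices.

## 5. Rigidity

**Lemma 8.** In a Delaunay packing, some $w_e$ is positive.

*Proof.* Otherwise there are no frozen edges, by Lemma 1, and all $\kappa_e(x)$ vanish. This condition does not involve $\delta$, so all weights of the Euclidean packing with the same $x$ vanish too. But for $\delta=0$, (5) and (6) give $\sum_e w_el_e^2=2\,\mathrm{Area}>0$. ∎

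**The strip construction.** Let $x\in\mathcal D_T\cap X$ and $\emptyset\ne I\subsetneq V$. Call an edge *cut* if it joins $I$ to $V\setminus I$, and suppose all cut edges have weight zero. By Lemma 1 they are free.

Each triangle has zero or two cut sides, so the triangles with cut sides form closed strips. Develop the infinite cyclic cover of one strip into $\mathbb R^{2,1}$. Since $\kappa_e=0$ on cut edges, $\rho_x$ becomes a single linear function $-\langle o,\cdot\rangle$, with $o$ timelike.

The points $P_i=p_i/x_i$ span a periodic strip of triangles in the Euclidean plane $\Pi=\{\rho_x=1\}$. Consecutive triangles lie on opposite sides of their common edge. The holonomy $H$ of one period fixes $o$, so **$H$ acts on $\Pi$ as an isometry with a fixed point.**

**Proposition 9 (comparison).** Let $x,x'\in\mathcal D\cap X$ and $I=\{i:x_i'>x_i\}$. Then
$$\sum_{i\in I}\theta_i(x')\ge\sum_{i\in I}\theta_i(x).$$
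The inequality is strict unless $I=\emptyset$, or $I=V$ and $\delta=0$.

*Proof.* The segment from $x$ to $x'$ lies in $\mathcal D\cap X$. It splits into finitely many intervals, each in one $\mathcal D_T$. Along it, $\xi_i=-\dot u_i=(x_i'-x_i)/y_i$ is positive on $I$ and nonpositive elsewhere. By (7), summing over unoriented edges,
$$\frac d{dt}\sum_{i\in I}\theta_i=\sum_{e=ij;\ i,j\in I}w_e(c_e-1)(\xi_i+\xi_j)+\sum_{e=ij;\ i\in I,\,j\notin I}w_e(c_e\xi_i-\xi_j)\ge0.$$
If $I=V$ and $\delta=1$, this is positive by Lemma 8.

Suppose $I$ is proper and nonempty, and equality holds in the proposition. Then all cut edges have weight zero along a nondegenerate interval in one $\mathcal D_T$. By linearity, $\kappa_e(x'-x)=0$ on these edges.

Apply the strip construction at a point of that interval. The function $\rho_{T,x'-x}$ develops to an $H$-invariant affine function $\sigma$ on $\Pi$. It is positive at vertices in $I$ and nonpositive at the others.

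For small $s>0$, the line $\{\sigma=s\}$ therefore crosses every triangle of the strip from one cut side to the other, always advancing in the same direction. So $H$ translates this line nontrivially. A plane isometry with a fixed point cannot do that. ∎

**Proof of Theorem A(2).** If $\delta=1$ and $x\ne x'$, interchange them if necessary so that $I\neq\emptyset$. If $\delta=0$ and they are not proportional, rescale $x'$ so that $I$ is proper and nonempty. In both cases Proposition 9 gives $\theta(x)\ne\theta(x')$. ∎

**Lemma 10.** If $x\in\mathcal D\cap X$ has no flat vertex, then $\partial\theta/\partial u$ is negative definite for $\delta=1$. For $\delta=0$ it is negative semidefinite, and its kernel consists of the constants.

*Proof.* By (7), its quadratic form is
$$-\sum_{e=ij}w_e\big((\xi_i-\xi_j)^2+(c_e-1)(\xi_i^2+\xi_j^2)\big).$$
By Lemma 8, it suffices to show that the edges of positive weight connect $V$. Suppose they do not, and apply the strip construction.

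Each vertex of the infinite strip has a fan of consecutive triangles around it. If all fans are finite, a period of $n$ triangles has $n$ fans, with total angle $n\pi$. An infinite fan has infinite angle. In either case some finite fan, centred at a point $P_i$, has angle at least $\pi$ in $\Pi$.

If $\varepsilon_i\ge0$, the affine function $\langle\cdot,p_i\rangle$ is nonnegative at $P_i$ and negative at the other vertices of the fan. All directions of the fan then lie in an open half-plane, which is impossible.

So $i$ is virtual. Both the tangent plane of $\Pi$ and $p_i^\perp$ identify linearly with $\mathbb R^{2,1}/\mathbb Rp_i$. Hence the fan also has angle at least $\pi$ in $\Sigma$. Its inner edges have $\kappa_e=0$, so $i$ is flat, a contradiction. ∎

## 6. The link of a virtual vertex

**Proposition 11.** Let $x\in\mathcal D\cap X$ and let $i$ be virtual.

1. If $g_i>0$, then $\theta_i>\alpha_i$.
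2. If $\theta_i\le\pi$, then $\theta_i\ge\alpha_i$.
3. If $i$ is flat and $\alpha_i\le2\pi$, then $\theta_i\le\alpha_i$.

*Proof.* Consider a corner at $i$, labelled $1$ in a triangle $\tau$. In $\mathbb R^{2,1}\oplus\mathbb R$ put
$$o=\big(o_\tau,\sqrt{\delta-q(o_\tau)}\big),\qquad N=(o-x_1p_1)/y_1.$$
Then $N$ is a unit vector in the Euclidean space $p_1^\perp\cong\mathbb R^3$. Regard it as the north pole.

The directions $v(\varphi)$ of the corner form an arc of a great circle that misses the poles, and $\langle N,v\rangle=g_i/y_i$. The projections of $p_2,p_3$ to $\{p_1,N\}^\perp$ have Gram matrix
$$\frac1{y_1^{2}}\begin{pmatrix}m_{12}&B\\B&m_{13}\end{pmatrix}.$$
By (5), the arc therefore spans longitude $\vartheta_1$.

Place these arcs one after another on the unit sphere, with increasing longitude $\lambda$. This gives a piecewise geodesic curve with arclength $\varphi\in\mathbb R$. Its latitude $\beta$ satisfies $\sin\beta=g_i/y_i$, and it gains longitude $\theta_i$ in each period $\alpha_i$.

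Write $\beta'=\sin\psi$ with $|\psi|<\pi/2$. On each arc,
$$\lambda'=\frac{\cos\psi}{\cos\beta},\qquad\psi'=-\tan\beta\cos\psi.$$
The angle $\psi$ jumps upward at edges with $\kappa_e>0$ and is continuous elsewhere.

Put $W(\beta,\psi)=2\arctan\big(\tan\frac\beta2\tan\frac\psi2\big)$. Then
$$W_\beta=\frac{\sin\psi}{1+\cos\beta\cos\psi},\qquad W_\psi=\frac{\sin\beta}{1+\cos\beta\cos\psi}.$$
Substitution gives $dW/d\varphi=1-\lambda'$ on each arc. Integrating over a period,
$$\theta_i-\alpha_i=\sum_{\text{jumps}}\int_{\psi^-}^{\psi^+}\frac{\sin\beta\;d\psi}{1+\cos\beta\cos\psi}.\tag{13}$$

(1) A positive function cannot satisfy $g''+g=0$ on all of $\mathbb R$. So there is a jump, and (13) is positive.

(2) As a function of longitude, $b=\tan\beta$ satisfies $b''+b=0$ on great circles. Its derivative $\tan\psi/\cos\beta$ only jumps upward, so $b''+b\ge0$. Since $b$ has period $\theta_i\le\pi$, (11) with $a=\theta_i$ gives $2(1-\cos\theta_i)b\ge0$. Thus $\beta\ge0$, and (13) is nonnegative.

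(3) If $\alpha_i<\pi$, flatness gives $g_i''+g_i=0$ everywhere. Periodicity then forces $g_i=0$, so $\theta_i=\alpha_i$.

Otherwise a period consists of a great semicircle, which spans longitude $\pi$, and a remaining path. That path has length $L=\alpha_i-\pi\le\pi$, spans longitude $\ell=\theta_i-\pi$, and joins opposite latitudes $\pm\beta_0$.

If $\ell>\pi$, multiplying longitudes by $\pi/\ell$ would give a strictly shorter path between antipodal points. This contradicts $L\le\pi$. So $\ell\le\pi$, and the spherical cosine law gives
$$\cos L\le-\sin^2\beta_0+\cos^2\beta_0\cos\ell\le\cos\ell.$$
Hence $\ell\le L$. ∎

## 7. Degenerations

**Lemma 12.** Consider a sequence in $\mathcal D\cap X$.

1. If $\delta=1$, $\varepsilon_i\ge0$ and $y_i\to0$, then $\theta_i\to0$.
2. Suppose $\delta=1$, that $y_j$ is bounded away from zero at all nonvirtual vertices, and that $x_i\to0$ at a virtual vertex. Then $\theta\to\alpha$.
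3. Suppose $x_i\to\infty$ for $i\in I$, while $x_j$ and $y_j$ have finite positive limits for $j\notin I$. Then $\sum_{i\in I}\theta_i\to M(I)$.

*Proof.* By Lemma 4 we may assume that the sequence lies in one $\mathcal D_T$. We begin with two observations.

*A corner estimate.* Take a corner $1$ with $\varepsilon_1\ge0$ and $x_1$ bounded. Suppose that either $\delta=1$ and $y_1\to0$, or $x_2,x_3\to\infty$ with $x_1$ bounded away from zero. We claim that $\vartheta_1\to0$.

Put $A_k=1+x_k^2$ if $\varepsilon_1=1$, and $A_k=1+x_1x_k$ if $\varepsilon_1=0$. Then $Q\le \mathrm{const}\cdot(A_2+A_3)$. For $\varepsilon_1=0$ this holds because the part of $Q$ quadratic in $x_2,x_3$ is $-(\eta_{13}x_2-\eta_{12}x_3)^2$. Eventually we also have $B>0$ and
$$m_{1k}=\varepsilon_1x_k^2+2\eta_{1k}x_1x_k+\delta\eta_{1k}^2+\varepsilon_ky_1^2\ge cA_k$$
with $c>0$. For these two bounds in the case $y_1\to0$, note that either $\eta_{12},\eta_{13}>0$, or all three sides are frozen and $x_2,x_3>1$. By (5), $\vartheta_1$ is acute and
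$$\sin^2\vartheta_1\le \mathrm{const}\cdot y_1^2\,(A_2^{-1}+A_3^{-1})\to0.$$
This proves the claim, and with it (1).

*Propagation.* Fix $z\in\Sigma_\tau$. On the future cone, $-\langle o,z\rangle$ is comparable to any fixed norm of $o$. By Lemma 4, $\rho_x(z)$ is therefore comparable to $\max(x_1,x_2,x_3)$. Polygons adjacent along a free edge share a point. So for each fixed $z\in\Sigma$, the value $\rho_x(z)$ is comparable to the maximum of $x$ over the vertices of its region.

(2) Apply propagation at $z=p_i$. Then $x\to0$ on the whole region of $i$, so all its vertices are virtual. The region thus has no border and is all of $S$. As $x\to0$, (5) converges to the formula defining $\alpha$.

(3) Let $R$ be a region with a vertex in $I$. By propagation, every virtual vertex of $R$ is in $I$, and every free edge of $R$ has an end in $I$. So every triangle of $R$ has a corner in $I$. The triangles with exactly one such corner correspond to the borders with no end in $I$.

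If corners $2$ and $3$ are in $I$ and $\delta=1$, then $l_{23}\to0$, so the area tends to zero. In both geometries the angle sum therefore tends to $\pi$. If corner $1$ is not in $I$, its angle tends to zero by the corner estimate. So the triangle contributes $\pi$ in the limit.

If only corner $3$ is in $I$, the side $12$ is frozen. By (1), $l_{13}$ and $l_{23}$ tend to the limiting radii $r_1$ and $r_2$. The cosine law gives $\vartheta_3\to\pi-\arccos\eta_{12}$.

These contributions sum to $M(I)$. ∎

## 8. The attainable angles

**Proof of Theorem A(3).** The bound $\theta_i\ge\min(\alpha_i,\pi)$ is Proposition 11(2). The condition on $\sum_V\theta_i$ follows from the angle sum of a triangle.

Call $I$ *saturated* if it contains all virtual vertices of the regions it meets. For such a nonempty $I$, let $x^I$ equal $1$ at the virtual vertices of $I$, $k_0$ at its other vertices, and $0$ outside $I$. By Lemma 7(2), $x^I+sx^V\in\mathcal D$ for all $s>0$.

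Since $\mathcal D$ is a relatively closed convex cone, $x+nx^I\in\mathcal D\cap X$ for all $n\ge0$. By Proposition 9 and Lemma 12(3), the sum $\sum_I\theta_i(x+nx^I)$ is nondecreasing with limit $M(I)$, and it is strictly increasing if $I\ne V$. Thus $\sum_I\theta_i(x)\le M(I)$, strictly if $I\neq V$.

If $I$ is not saturated, add the missing virtual vertices to obtain a saturated $I'\supsetneq I$. A virtual vertex lies in only one region and on no border, so $M(I')=M(I)$. Hence $\sum_I\theta_i<\sum_{I'}\theta_i\le M(I)$. This proves (T).

Finally, $\theta=\alpha$ would force all vertices to be virtual. In that case, for $\delta=0$, we have $\sum\alpha_i<\pi|F|=\sum\theta_i$, because $\Sigma$ consists of $|F|$ hyperbolic triangles. For $\delta=1$, the sum $\sum\theta_i(sx)$ is strictly increasing in $s$ and tends to $\sum\alpha_i$ as $s\to0$. So $\theta\ne\alpha$. ∎

**Proof of Theorem A(4) and of the first assertion of Theorem B.** Assume all $\alpha_i\le2\pi$.

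By Lemma 7(2) and Proposition 11(1), a large multiple of $x^V$ lies in $\Omega$. By Theorem A(3), $\theta(\Omega)\subset P$.

By Proposition 11(3), points of $\Omega$ have no flat vertex. So $\Omega$ is open, by Lemma 7(3) and continuity. By Lemmas 5 and 10 and Theorem A(2), $\theta:\Omega\to P$ is an injective local $C^1$ diffeomorphism, modulo scaling if $\delta=0$.

*Claim.* Let $x^n\in\Omega$ and $\theta(x^n)\to\Theta$, where $\Theta\neq\alpha$ satisfies (T). Then $\Theta=\theta(x)$ for some $x\in\mathcal D\cap X$.

If $\delta=0$, normalize so that $\min_ix_i^n=1$. If $\delta=1$, Lemma 12(1) and (2) show that all $x_i^n$ and $y_i^n$ are bounded away from zero.

Pass to a subsequence on which every coordinate converges, possibly to infinity. Let $I$ be the set of infinite limits; for $\delta=0$ we have $I\ne V$. If $I\neq\emptyset$, Lemma 12(3) gives $\sum_I\Theta_i=M(I)$. This contradicts (T), since $M(V)=\pi|F|$. So $x^n$ converges in $\mathcal D\cap X$, and the claim follows by continuity.

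Thus $\theta(\Omega)$ is nonempty, open and closed in the convex set $P$. Hence it equals $P$.

Any $\Theta$ as in Theorem A(4) is a limit of points of $P$, along the segment joining it to a point of $P$. The claim shows that it is realized. ∎

## 9. The flows

Newton's flow is given by
$$\theta(u(t))=\Theta+e^{-t}\big(\theta(u(0))-\Theta\big).$$
This path lies on a compact segment in $P$, and $\theta^{-1}$ is $C^1$. Theorem B(1) follows.

For the Ricci flow, put $f=\theta-\Theta$ and $\mu=\max\big(0,-\min_jf_j(0)\big)$. The hypothesis places the initial point in $\Omega$. Consider the maximal solution in $\Omega$. By (7),
$$\dot f_i=\sum_{e:\,i\to j}w_e(f_j-c_ef_i).$$
Since $w_e\ge0$ and $c_e\ge1$, a nonpositive minimum of $f$ cannot decrease. Therefore
$$\theta_i(t)\ge\Theta_i-\mu>\alpha_i\quad\text{for every virtual }i.\tag{14}$$

Let $u^*$, with corresponding vector $x^*$, realize $\Theta$. By Proposition 9, for almost every $t$,
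$$\frac d{dt}\sum_i|u_i-u_i^*|=\sum_{x_i<x_i^*}f_i-\sum_{x_i>x_i^*}f_i\le0.$$
So $u$ is bounded.

When $\delta=1$, we must also keep $u_i$ away from $0$ at vertices with $\varepsilon_i\ne0$. If $\varepsilon_i=1$, Lemma 12(1) gives $\dot u_i=\theta_i-\Theta_i<0$ whenever $u_i<0$ is close enough to $0$. So all nonvirtual $y_j$ are bounded away from zero. Lemma 12(2) and (14) then bound the virtual $x_i$ away from zero.

The orbit thus has compact closure in $\mathcal D\cap X$. By (14), this closure lies in $\Omega$. So the flow exists for all time.

On this compact set, Lemma 10 gives $\frac d{dt}|f|^2\le-c|f|^2$ with $c>0$; for $\delta=0$ we use $\sum f_i=0$. Hence $\dot u=f$ decays exponentially, and $u$ converges exponentially to a solution of $\theta=\Theta$. This proves Theorem B(2). ∎
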